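# Nonlinear stability of flux-driven decompactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a metastable de Sitter vacuum decays by decompactification, the four-dimensional effective theory predicts an open universe approaching a fixed-point solution. We prove that, when the runaway is driven by a covariantly constant flux, this prediction holds in the full higher-dimensional theory. Every expanding open solution is nonlinearly future stable against small square-integrable perturbations, with no symmetry assumed and with all moduli and Kaluza–Klein modes retained. The internal space may be a torus or have special holonomy, and the result includes eleven-dimensional supergravity with Freund–Rubin flux. The decay exponent is found in closed form and is optimal for the linearized equations.

## 1. Introduction

A compactification with positive vacuum energy can at best be metastable [1]. Giddings and Myers [2] followed its decay into the region where the extra dimensions grow. Keeping the scale factor and the radial dilaton, they found that the open universe inside a bubble approaches a power-law fixed point. They expected this solution often to describe the higher-dimensional dynamics well, but noted that modes which become light might interfere. There are infinitely many such modes, since every Kaluza–Klein mass tends to zero.

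The homogeneous problem is now understood in much greater generality [3,4], and some results allow inhomogeneity. Ringström [5] treated a cosmological constant and accelerated power laws, and Bernhardt [6] treated a range of flat decelerating power laws. Andersson and Moncrief [7] treated Lorentz cones over stable compact negative Einstein spaces, the form taken by the curvature-driven fixed point. In all these spacetimes every direction expands at the same rate.

For unequal rates, the closest result is that of Branding, Fajman and Kröncke [8]. They proved stability of the vacuum Milne universe times a torus, for perturbations that do not depend on the internal coordinates. The massive tower has been controlled for static vacuum products [9], and for a wave equation on a fixed cosmological background [10]. We know of no nonlinear stability theorem for the flux-driven fixed points.

This paper supplies one. For a $q$-form flux, the ratio of the Kaluza–Klein masses to the expansion rate grows with proper time as $\tau^{1-1/q}$, and this factor multiplies the nonlinear terms. Perturbations must therefore decay faster than $\tau^{-(1-1/q)}$. We will find that the spectral gap of hyperbolic space ensures this for every $q$ and in every dimension.

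Section two describes the backgrounds and states the result. Section three fixes a gauge, chosen differently for zero modes and massive modes, and bounds the high derivatives. Section four derives the decay of each kind of mode. Section five combines the estimates and discusses their scope. An appendix treats the homogeneous solutions.

Several techniques are borrowed: gauge source functions adapted to a conformal frame [5,11], a quadratic normal form [12], and interpolation between a controlled low norm and a growing high norm, as in [13].

## 2. Flux-driven expansion: generalities

### 2.1. Field equations and internal spaces

Consider gravity in $D=d+4$ dimensions with an $\ell$-form field strength $F$ and lagrangian $R-\frac12|F|^2$, where $|F|^2=F^2/\ell!$. The equations are $\mathrm dF=0$ and

$$R_{MN}=S_{MN}\equiv\tfrac12\langle\iota_MF,\iota_NF\rangle-\frac{\ell-1}{2(D-2)}g_{MN}|F|^2,\qquad \operatorname{div}F=\mathcal C. \tag{2.1}$$

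We treat two theories together.

* The *magnetic theory* is that of [2]. It has $\mathcal C=0$ and $\ell=q$, with $2\le q\le d$. We put $\mathsf F=F$.
* *Eleven-dimensional supergravity* has $d=q=7$ and $\ell=4$, and the last equation reads $\mathrm d{*F}=-\frac12F\wedge F$. We put $\mathsf F=*F$.

In both cases $\mathsf F$ is the $q$-form threading the internal space. The tensor $S_{MN}$ keeps its form under $(F,\ell)\to(\mathsf F,q)$.

The internal space $(Y,\gamma)$ is closed, connected, oriented and Ricci-flat. We assume:

1. Its Lichnerowicz Laplacian is nonnegative on symmetric two-tensors.
2. Every tensor in the kernel is tangent to a smooth curve of Ricci-flat metrics.
3. It carries a parallel $q$-form $\omega\ne0$ with $\langle\iota_m\omega,\iota_n\omega\rangle=\frac qd|\omega|^2\gamma_{mn}$.

The first two conditions hold whenever the universal cover has a parallel spinor [14]. This includes tori and Calabi–Yau, $G_2$ and $\mathrm{Spin}(7)$ manifolds. The third says that the flux exerts no force on the shape of $Y$. It holds for the volume form, and for any parallel form when the holonomy is irreducible. An example is the real part of the holomorphic three-form on a Calabi–Yau threefold.

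### 2.2. The fixed point

Define

$$s=\frac1q,\quad \sigma=1-s,\quad p=\frac dq,\quad 2\mu=2+p,\quad \kappa=2+2p-ps. \tag{2.2}$$

Note that $p\ge1$ and $\sigma\ge\frac12\ge s$. Scale $\gamma$ so that $|\omega|^2=2p(p+2s)$, and let $g_H$ be the metric on $H^3$ with Ricci tensor $-\kappa g_H$. The open fixed point of [2] is

$$\bar g=-\mathrm d\tau^2+\tau^2g_H+\tau^{2s}\gamma,\qquad \bar{\mathsf F}=\omega. \tag{2.3}$$

Indeed, in an orthonormal frame both $\tau^2R_{MN}$ and $\tau^2S_{MN}$ equal $\operatorname{diag}(p\sigma,\,-p\sigma\delta_{ij},\,2\mu s\,\delta_{mn})$. We will use

$$T=\log\tau,\qquad \epsilon=e^{-\sigma T},$$

and a prime will denote $\partial_T$.

More generally, let $(g_*,F_*)$ be any solution with metric $ds_4^2+R(t)^2\gamma$ and flux $\mathsf F=\omega$, where $ds_4^2$ is an open Robertson–Walker metric expanding in the Einstein frame. Call this an *expanding open solution*. The appendix shows that $\tau=R^q$ is a time coordinate at late times, and that

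$$g_*=\bar g+h_*. \tag{2.4}$$

Here $h_*$ is homogeneous and has only four-dimensional components. These components and their $T$-derivatives are $O(e^{-T})$.

### 2.3. The stability statement

Tensors are always measured in an orthonormal frame of $\bar g$. Sobolev norms refer to the fixed manifold $\Sigma=(H^3\times Y,\ g_H+\gamma)$. Set

$$r_*=1-\frac{\sqrt{d(d+2)}-d}{2q}. \tag{2.5}$$

This is the smaller root of $r(2\mu-r)=\kappa/2$, and $\sigma<1-s/2<r_*<1$.

**Theorem.** *Fix an expanding open solution of either theory, one of its homogeneous slices, and $r\in(\sigma,r_*)$. There are $K$ and $\delta_0>0$ with the following property.*

*Take data satisfying the constraints, with $F-F_*=\mathrm da$ on the slice. Suppose that $a$ and the perturbations of the metric, the extrinsic curvature and the electric field have all derivatives square-integrable. Suppose also that their norms in $H^{K+1}\times H^{K+1}\times H^K\times H^K$ are at most $\delta_0$.*

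*Then the maximal development is future causally geodesically complete. In suitable coordinates, at late times,*

$$\|g-g_*\|_{H^k}+\tau\|F-F_*\|_{H^k}\le C\delta_0\,\tau^{-r}, \tag{2.6}$$

*where $k$ is the least even integer exceeding $(d+7)/2$. In particular $g=\bar g+O(\tau^{-r})$ uniformly in space.*

## 3. Dynamics of perturbations

### 3.1. Zero modes and massive modes

Write $g=g_*+h$, $F=F_*+\mathrm da$ and $u=(h,a)$. Indices $i,j$ refer to $x\in H^3$, indices $m,n$ to $y\in Y$, and $\alpha,\beta$ to the four large dimensions.

Let $\Delta_x$ and $\Delta_Y$ be the Lichnerowicz Laplacians of the two factors, with leading term $\nabla^*\nabla$. We use the following standard properties [15]. Both commute with parallel bundle maps, and $\Delta_x$ commutes with $\nabla_x$. Since $Y$ is Ricci-flat, $\Delta_Y$ commutes with four operators on $Y$:

* the exterior derivative of forms;
* the divergence of forms;
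* the symmetrized gradient of one-forms;
* the divergence of symmetric tensors.

These four operators annihilate $\ker\Delta_Y$. For the first three this follows from Hodge theory and the fact that harmonic one-forms on $Y$ are parallel. For the last, $\operatorname{div}z$ is harmonic and hence parallel, so integration by parts gives $\|\operatorname{div}z\|^2=0$.

Let $\Pi$ be the orthogonal projection on $\ker\Delta_Y$. It commutes with $\mathrm d$. We call $u_\circ=\Pi u$ the zero modes and $u_\perp=u-u_\circ$ the massive modes. Derivatives along $Y$ are bounded on the former, and $\Delta_Y$ has a positive gap on the latter.

With $\Lambda^2=1+3\kappa+\Delta_x+\Delta_Y\ge1$, define

$$\mathcal U_j^2=\|\Lambda^ju'\|^2+\|\Lambda^ju\|^2+\|\nabla_x\Lambda^ju\|^2+\epsilon^{-2}\langle\Lambda^ju,\Delta_Y\Lambda^ju\rangle. \tag{3.1}$$

For even $j$, $\mathcal U_j$ is equivalent to the $H^j$ norm of
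$(u,\ u',\ \nabla_xu,\ \epsilon^{-1}u_\perp,\ \epsilon^{-1}\nabla_yu_\perp)$, uniformly for $\epsilon\le1$. By the spectral theorem, $\log\mathcal U_j$ is convex in $j$.

The nonlinear terms will be measured by

$$\varrho=\epsilon^{-1}\left(e^{-T}+\mathcal U_k\right). \tag{3.2}$$

Until section five we assume that $\varrho$ is small. Since $\varrho\ge e^{-sT}\ge\epsilon$, this makes $\epsilon$ small too. The constants in our estimates do not depend on the initial time $T_0$.

### 3.2. Choice of gauge

Introduce

$$W_N=g_{NL}g^{AB}(\Gamma-\Gamma_*)^L_{AB}+\tau^{-1}(\mathcal G_1)_N,\qquad Z=g^{AB}\iota_A\bar\nabla_Ba+\tau^{-1}\mathcal G_2,$$

$$\Phi=\mathrm dZ+2\,\mathrm dT\wedge(s+\sigma\Pi)Z. \tag{3.3}$$

The sources $\mathcal G_{1,2}$ are linear in $u$ and contain no derivatives. Let $n=\mathrm d\tau$, and let $\Omega=\tau\bar F$, whose frame components are constant in time.

On massive modes we choose

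$$(\mathcal G_1)_N=2s\left(h_{0N}+\tfrac12n_N\operatorname{tr}h\right)-V_N,\qquad V_N=\langle\iota_N\Omega,a\rangle,\qquad \mathcal G_2=2s\,\iota_0a. \tag{3.4}$$

Zero modes are regarded as fields on the static spacetime $\hat g_0=-\mathrm dT^2+g_H$. There we write $\operatorname{div}_\chi=e^{-\chi T}\operatorname{div}e^{\chi T}$, and we parametrize

$$h_{\alpha\beta}=\hat h_{\alpha\beta}+2\vartheta\eta_{\alpha\beta},\qquad h_{\alpha m}=\epsilon\mathcal A_{\alpha m},\qquad h_{mn}=2s\vartheta\gamma_{mn}+z_{mn},$$

with $z$ traceless. We choose the sources so that the linear parts of (3.3) are

$$\tau W_\alpha=\left(\operatorname{div}_{2\mu}\hat h-\tfrac12\mathrm d\operatorname{tr}\hat h-2\mu\,\mathrm d\vartheta+2\kappa\vartheta\,\mathrm dT\right)_\alpha,$$

$$\tau W_m=\epsilon\operatorname{div}_{2\mu-2\sigma}\mathcal A_m,\qquad \tau^2Z=\operatorname{div}_0a. \tag{3.5}$$

The last equation is an equality of forms. This choice is possible because the derivative terms in (3.5) agree with those in (3.3). For example, the coefficient of $\mathrm d\vartheta$ in $\operatorname{div}h-\frac12\mathrm d\operatorname{tr}h$ is $2-\frac12(8+2p)=-2\mu$.

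We solve the reduced equations

$$R_{MN}-\nabla_{(M}W_{N)}=S_{MN},\qquad \operatorname{div}F+\Phi=\mathcal C. \tag{3.6}$$

Their principal part is $g^{AB}\bar\nabla_A\bar\nabla_Bu$. The operator $\Pi$ occurs only in lower-order terms and is bounded on every Sobolev space. The usual iteration [16] therefore gives a smooth local solution, which continues as long as $h$ stays small and $\mathcal U_K$ stays bounded.

On the initial slice, take the lapse and shift of $g_*$ and set $\iota_0a=0$. Choose $h_{0N}'$ so that $W=0$, and choose $\iota_0a'$ so that the pullback of $Z$ vanishes. The tangential part of $\Phi$ then vanishes, and the Gauss constraint makes its normal part vanish.

By (3.3) and (3.6),

$$\operatorname{div}\Phi=0,\qquad \mathrm d\Phi=-2\,\mathrm dT\wedge(s+\sigma\Pi)\Phi.$$

The Maxwell energy estimate gives $\Phi=0$ for all time. The Bianchi identity then gives $\Box W_N+R_N{}^LW_L=0$, whose Cauchy data vanish by the Einstein constraints. Thus $W=\Phi=0$, and (2.1) holds.

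### 3.3. The nonlinear terms

Multiply (3.6) by $\tau^2$ and normalize the coefficient of $u''$ to one. We claim that the result is

$$u''+\Delta_xu+\epsilon^{-2}\Delta_Yu=\mathcal Lu+\mathcal Hu+\epsilon^{-2}Q+\mathcal R, \tag{3.7}$$

where the four terms on the right have the following properties.

**(a)** $\mathcal L$ is linear and commutes with $\Lambda$ and $\Pi$, and $\|\mathcal Lu\|\le C\mathcal U_0$.

**(b)** With $I,J$ running over $\Sigma$,

$$\mathcal Hu=H_1^I\nabla_Iu'+\nabla_I(H_2^{IJ}\nabla_Ju)+\epsilon^{-1}(1-\Pi)\nabla_m(H_3^{mn}\nabla_nu_\perp).$$

The tensors $H_2,H_3$ are symmetric. All three coefficients obey $\|H\|_{W^{1,\infty}}+\|H'\|_\infty\le C\varrho$ and $\|\nabla H\|_{H^j}\le C_j\epsilon^{-1}\mathcal U_j$.

**(c)** $\|\mathcal R\|_{H^j}\le C_j\varrho\,\mathcal U_j$ for even $j\ge k$.

**(d)** $Q=\mathcal Q(u_\circ+u_*)-\mathcal Q(u_*)$, where $u_*=(h_*,0)$. Here $\mathcal Q$ is a fixed quadratic map from the finite-dimensional space of zero modes to smooth tensors on $Y$, and $\Pi\mathcal Q=0$.

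To see this, note that in frame components

$$\tau\bar\nabla_0=\partial_T,\qquad \tau\bar\nabla_i=\nabla_i+\mathsf J_i,\qquad \tau\bar\nabla_m=\epsilon^{-1}\nabla_m+s\mathsf J_m. \tag{3.8}$$

The $\mathsf J$ are boost generators, acting on a one-form by $(\mathsf J_mv)_0=-v_m$ and $(\mathsf J_mv)_n=-\delta_{mn}v_0$. Each term of (3.6) contains at most two derivatives, counting the curvature of $Y$ as two $y$-derivatives. Only $y$-derivatives bring a factor of $\epsilon^{-1}$.

The linearization about (2.3) gives the left side of (3.7) and $\mathcal L$. The terms of $\mathcal L$ that carry $\epsilon^{-1}$ are built from parallel maps, $\Pi$ and the four operators of section 3.1, as section 4.1 displays explicitly. They therefore annihilate $u_\circ$, which gives (a).

Every remaining term vanishes at $u=0$, and is at least quadratic in $u$ and the $O(e^{-T})$ deviation of the background. Second derivatives of $u$ are collected in $\mathcal H$, except for $\nabla_y^2u_\circ$, which is bounded by $u_\circ$. Each $H$ is at most $\epsilon^{-1}$ times a smooth function of $h+h_*$ that vanishes at zero. This gives (b).

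For (c) we apply the Moser product estimate in three cases.

* A term with at most one factor of $\epsilon^{-1}$ satisfies (c) directly.
* A term with $\epsilon^{-2}$ and a factor $u_\perp$ or $\nabla_yu_\perp$ satisfies it, because that factor supplies an $\epsilon$.
* A term with $\epsilon^{-2}$ that is at least cubic is $O(\varrho^2\mathcal U_j)$.

The terms produced by writing $\mathcal H$ in the form (b) are of the first two kinds, since $\Pi\nabla_m$ is bounded. What is left is $\epsilon^{-2}Q$.

It remains to show that $\Pi\mathcal Q=0$. The map $\mathcal Q$ is the quadratic part of the reduced equations on $\mathbb R^{1,3}\times Y$, without flux, for translation-invariant zero modes. For such fields $\mathrm da=0$. The gauge terms are exterior derivatives or symmetrized gradients on $Y$, so $\Pi$ annihilates them. Only the second-order Ricci tensor $\mathrm{Ric}^{(2)}(h_\circ)$ remains.

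By assumption 2, there are Ricci-flat metrics $\gamma_t$ tangent to the internal part of $h_\circ$. Continue the parallel vector fields $h_\alpha{}^m$ to $\gamma_t$-parallel fields $\xi_\alpha(t)$, using harmonic representatives of fixed cohomology classes. The metrics

$$(\eta+th)_{\alpha\beta}\,\mathrm dx^\alpha\mathrm dx^\beta+\gamma_t\left(\mathrm dy+t\xi_\alpha\mathrm dx^\alpha,\ \mathrm dy+t\xi_\beta\mathrm dx^\beta\right)$$

are tangent to $h_\circ$. They are isometric to Ricci-flat products, because the $\xi_\alpha$ are commuting Killing fields. Hence $\mathrm{Ric}^{(2)}(h_\circ)$ is the linearized Ricci tensor of some translation-invariant perturbation. That is a sum of a term in the range of $\Delta_Y$ and a symmetrized gradient, and $\Pi$ annihilates both. This proves (d).

Two consequences of (a)–(d) will be useful:

$$\|Q\|_{H^j}+\|Q'\|_{H^j}\le C_j\,\epsilon\varrho\,\mathcal U_j,\qquad \|u''\|_{H^k}\le C\epsilon^{-1}\mathcal U_{k+2}. \tag{3.9}$$

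### 3.4. Growth of high derivatives

Let $K>k+2$ be even, put $\tilde u=\Lambda^Ku$, and define

$$\mathcal E=\mathcal U_K^2+\int H_2^{IJ}\nabla_I\tilde u\cdot\nabla_J\tilde u+\epsilon^{-1}\!\int H_3^{mn}\nabla_m\tilde u_\perp\cdot\nabla_n\tilde u_\perp-2\epsilon^{-2}\langle\Lambda^KQ,\tilde u_\perp\rangle.$$

The three corrections are bounded by $C_K\varrho\,\mathcal U_K^2$. Apply $\Lambda^K$ to (3.7) and pair with $2\tilde u'$. The terms contribute to $\mathcal E'$ as follows.

* The linear terms, including the derivative of $\epsilon^{-2}$, give at most $C\mathcal U_K^2$. By (a), this $C$ is independent of $K$.
* The remainder $\mathcal R$ and the commutator $[\Lambda^K,\mathcal H]u$ have norm at most $C_K\varrho\,\mathcal U_K$, by (b), (c) and the Moser commutator estimate. In the $H_3$ term the commutator acts on $\nabla_yu_\perp$, which compensates the extra $\epsilon^{-1}$.
* After integration by parts, $\mathcal H\tilde u$ cancels the derivatives of the first two corrections, up to terms containing $\nabla H_1$, $H'$ or $H$. These are $O(\varrho\,\mathcal U_K^2)$.
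* Since $\Pi Q=0$, the term $2\epsilon^{-2}\langle\Lambda^KQ,\tilde u'\rangle$ involves only $\tilde u_\perp'$. It cancels against the last correction, leaving $-2\langle(\epsilon^{-2}\Lambda^KQ)',\tilde u_\perp\rangle$. By (3.9), this is at most $C_K\varrho\,\mathcal U_K^2$.

Thus $\mathcal E'\le(C+C_K\varrho)\mathcal U_K^2$. There is therefore a number $\lambda_0$, *independent of $K$*, such that

$$\mathcal U_K(T)\le2e^{\lambda_0(T-T_0)}\,\mathcal U_K(T_0) \tag{3.10}$$

as long as $\varrho$ stays below a threshold $\varrho_K>0$.

## 4. Asymptotic dynamics of the modes

Call a term an *error* if its $H^k$ norm is at most a constant times

$$\mathfrak e=\varrho\,\mathcal U_{k+2}.$$

Both $\mathcal Hu$ and $\mathcal R$ are errors. So are the nonlinear parts of $\tau W$ and $\tau Z$ and, by (3.9), their first $T$- and $x$-derivatives.

### 4.1. The Kaluza–Klein tower

For massive modes, $u_\perp$, $\nabla_xu_\perp$ and $\nabla_x^2u_\perp$ are errors as well, since their norms are $O(\epsilon\,\mathcal U_{k+2})$. So is the massive part of

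$$w=\tau\left(\operatorname{div}h-\tfrac12\mathrm d\operatorname{tr}h\right),$$

because $W=0$. In this subsection $h$ and $a$ denote massive parts, and $\simeq$ means equality up to errors. Put

$$\partial=(\partial_T,\ 0,\ \epsilon^{-1}\nabla_y),\qquad P=\partial_T^2+2\mu\partial_T+\epsilon^{-2}\Delta_Y.$$

On a one-form, $\mathsf J^m\partial_mv_N=-n_N\,\partial\!\cdot\!v-\partial_Nv_0$. By (3.8), the Lichnerowicz operator $\bar\Delta$ of $\bar g$ therefore satisfies

$$\tau^2\bar\Delta h\simeq Ph+4s\left(n_{(M}(\partial\!\cdot\!h)_{N)}+\partial_{(M}h_{N)0}\right),$$

$$\tau^2\bar\Delta a\simeq Pa+2s\left(n\wedge\partial\!\cdot\!a+\partial\wedge\iota_0a\right). \tag{4.1}$$

Since $\partial\!\cdot\!h\simeq\frac12\partial\operatorname{tr}h$, the gauge terms in (3.3) and (3.4) cancel everything proportional to $s$. At linear order we obtain

$$2\tau^2\,\delta\!\left(R_{MN}-\nabla_{(M}W_{N)}\right)\simeq Ph+2\partial_{(M}V_{N)},\qquad -\tau^2(\operatorname{div}\mathrm da+\Phi)\simeq Pa. \tag{4.2}$$

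Next consider the mixing caused by the flux. Let $B_{MN}=\langle\iota_{(M}\Omega,\partial\wedge\iota_{N)}a\rangle$. The identity $\iota_N(\partial\wedge a)=\partial_Na-\partial\wedge\iota_Na$ gives $\operatorname{tr}B=(1-\ell)\langle\Omega,\partial\wedge a\rangle$ and

$$2\tau^2\delta S_{MN}\simeq2\partial_{(M}V_{N)}-2B_{MN}+\frac{2\operatorname{tr}B}{D-2}\,\eta_{MN}. \tag{4.3}$$

The terms in $V$ cancel between (4.2) and (4.3).

The linearization of $\operatorname{div}F$ is the divergence of $\mathrm da-h^{MN}e_N\wedge\iota_M\bar F+\frac12(\operatorname{tr}h)\bar F$. Multiplied by $\tau^2$, its terms in $h$ are

$$-w^M\iota_M\Omega+\partial_Lh^{MN}e_N\wedge\iota^L\iota_M\Omega,$$

up to errors. The first of these is itself an error. Altogether,

$$Pu_\perp+\mathcal B^L\partial_Lu_\perp\simeq\epsilon^{-2}Q. \tag{4.4}$$

To describe the parallel matrices $\mathcal B^L$, introduce the indefinite form

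$$(u,u)=\tfrac12h^{MN}h_{MN}-\tfrac14(\operatorname{tr}h)^2+\langle a,a\rangle.$$

The two mixing terms just computed say that

$$(u_1,\mathcal B^Lu_2)=h_1^{MN}\langle\iota^L\iota_M\Omega,\iota_Na_2\rangle-(1\leftrightarrow2). \tag{4.5}$$

In eleven dimensions, the Chern–Simons term adds a multiple of $\epsilon^{-1}{*_Y\mathrm d_Y}$ acting on $a_{mnp}$. This operator is symmetric on three-forms in seven dimensions, so it adds another antisymmetric piece to $\mathcal B^m$.

For an energy estimate we need the $\mathcal B^L$ to be antisymmetric with respect to a *positive* form. Let $\mathsf R$ be the reflection $e^0\to-e^0$. The matrices that occur in (4.4) commute with $\mathsf R$. Indeed, (4.5) involves only $\iota^m\Omega$ in the magnetic theory and only $\iota^0\Omega$ in eleven dimensions, and these are spatial forms. The Chern–Simons piece acts only on spatial components.

The form $(u,\mathsf Ru)$ is a positive form minus $\frac14(\operatorname{tr}h)^2$, so it has at most one nonpositive direction. Let $\mathsf v$ be the metric perturbation $\eta_{\alpha\beta}$ in the magnetic theory, and $\gamma_{mn}$ in eleven dimensions. Then $\mathsf{Rv}=\mathsf v$, and $(\mathsf v,\mathsf v)$ equals $-2$ or $-35/4$ respectively. Also $\mathcal B^L\mathsf v=0$, since $\mathsf v$ has no index along $\Omega$. Hence

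$$\langle\!\langle u,u\rangle\!\rangle=(u,\mathsf Ru)-2\frac{(u,\mathsf v)^2}{(\mathsf v,\mathsf v)}$$

is positive definite and parallel, and it makes $\mathcal B^0$ and $\mathcal B^m$ antisymmetric. From now on the double bracket includes integration over $\Sigma$. The operator

$$\mathcal K=\epsilon^{-2}\Delta_Y+\epsilon^{-1}\mathcal B^m\nabla_m$$

is then symmetric. For small $\epsilon$ it is comparable to $\epsilon^{-2}\Delta_Y$ on massive modes.

Remove the source in (4.4) by setting $v=\Lambda^k(u_\perp-\Delta_Y^{-1}Q)$. By (d) and (3.9), the quantities $Q''$, $Q'$ and $\epsilon^{-1}Q$ are errors. Consequently

$$\|v''+(2\mu+\mathcal B^0)v'+\mathcal Kv\|\le C\mathfrak e.$$

Define

$$\mathcal E_\perp=\langle\!\langle v',v'\rangle\!\rangle+\langle\!\langle v,\mathcal Kv\rangle\!\rangle+(2\mu+\sigma)\langle\!\langle v,v'\rangle\!\rangle.$$

Using $\mathcal K'=2\sigma\mathcal K-\sigma\epsilon^{-1}\mathcal B^m\nabla_m$ and $\|v\|+\|\nabla_yv\|\le C\epsilon\,\mathcal E_\perp^{1/2}$, we find

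$$\mathcal E_\perp'\le-(2\mu-\sigma-C\epsilon)\,\mathcal E_\perp+C\mathfrak e\,\mathcal E_\perp^{1/2}. \tag{4.6}$$

Since $2\mu-\sigma=1+p+s>2$, the massive modes decay with exponent greater than one. The rate has a simple meaning. Kaluza–Klein particles have number density $\tau^{-3-p}$ and mass $\tau^{-s}$, while the background density is $\tau^{-2}$.

### 4.2. Gravitons and moduli

Now apply $\Pi$ to (3.7). This removes $Q$, so the zero modes obey the linearized field equations up to errors. The gauge expressions (3.5), and their first derivatives, also vanish up to errors in frame components.

Most of the resulting equations will have the form

$$X''+2\mu X'+\mathsf LX=\text{error},\qquad \mathsf L\ge\kappa/2, \tag{4.7}$$

where $\mathsf L$ is $\Delta_x$ plus a constant symmetric matrix. Such an equation gives decay with any exponent $0<r_1<r_*$. Indeed, $e^{r_1T}X$ obeys an equation with positive friction $2(\mu-r_1)$ and strictly positive operator $\mathsf L-r_1(2\mu-r_1)$. Its ordinary energy is coercive and can increase only through the source.

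We need three bounds on $H^3$ [17]:

* $\Delta_x\ge\kappa/2$ on functions;
* $\Delta_x\ge0$ on forms, with no square-integrable harmonic forms;
* $\Delta_x=\nabla^*\nabla-3\kappa\ge-3\kappa/2$ on traceless symmetric tensors.

Because the linearized equations commute with $\Pi$, their zero-mode part follows from the dimensionally reduced action. Insert

$$g=e^{2\Theta}\hat g+e^{2s\Theta}(\gamma e^z)(\mathrm dy+\mathcal A,\ \mathrm dy+\mathcal A),\qquad \hat g=\hat g_0+\hat h,\qquad\Theta=T+\vartheta.$$

Write the zero modes of $\mathsf F-\omega$ as $\sum f_j$, where $f_j$ is a $j$-form in four dimensions with values in the harmonic forms of $Y$. To second order the lagrangian, divided by $\sqrt{-\hat g}$, is

$$e^{2\mu\Theta}\left[\hat R+(4\mu^2+\kappa)|\mathrm d\Theta|^2-4\mu^2+2\kappa\right]-\tfrac14e^{2\mu T}\left[|\mathrm dz|^2+|z\cdot\omega|^2\right]$$

$$-\tfrac12e^{2\mu T}\Big[\epsilon^2|\mathrm d\mathcal A|^2+\epsilon^2|f_1-\mathcal A^m\wedge\iota_m\omega|^2+\sum_{j\ge2}\epsilon^{2j}|f_j|^2\Big]. \tag{4.8}$$

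Here $z$ acts on $\omega$ as a derivation, and an average over $Y$ is understood. Assumption 3 removes the term linear in $z$. The Einstein equations derived from (4.8) also apply in eleven dimensions, since $S_{MN}$ is the same function of $\mathsf F$. We will see below that $f_0$ is an error.

The moduli $z$ satisfy (4.7), because their mass matrix is nonnegative.

The first bracket of (4.8) gives

$$\hat R_{\alpha\beta}=2\mu\nabla_\alpha\nabla_\beta\Theta-\kappa\left(\nabla_\alpha\Theta\nabla_\beta\Theta+\hat g_{\alpha\beta}\right),\qquad \hat\Box\Theta+2\mu|\mathrm d\Theta|^2+2\mu=0.$$

Put $\hat w=\operatorname{div}\hat h-\frac12\mathrm d\operatorname{tr}\hat h$. The variations we need are

$$\delta\hat R_{\alpha\beta}=\tfrac12(\hat h''+\Delta_x\hat h)_{\alpha\beta}+\nabla_{(\alpha}\hat w_{\beta)},\qquad \delta(\nabla_\alpha\nabla_\beta\Theta)=\nabla_\alpha\nabla_\beta\vartheta+\nabla_{(\alpha}\hat h_{\beta)0}-\tfrac12\hat h_{\alpha\beta}',$$

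$$\delta(\hat\Box\Theta)=\hat\Box\vartheta+\hat w_0,\qquad \delta|\mathrm d\Theta|^2=-\hat h_{00}-2\vartheta'.$$

With $\hat W$ denoting the first expression in (3.5), the linearized equations become

$$\hat h''+2\mu\hat h'+(\Delta_x+2\kappa)\hat h=-2\nabla_{(\alpha}\hat W_{\beta)},\qquad \vartheta''+2\mu\vartheta'+(\Delta_x+2\kappa)\vartheta=\hat W_0. \tag{4.9}$$

The gauge has decoupled the graviton from the radial dilaton. Since $\Delta_x+2\kappa\ge\kappa/2$ on every component, both equations have the form (4.7).

### 4.3. Form fields and graviphotons

Forms on $H^3$ have no spectral gap in general, so here we use the Bianchi identity and the Gauss law. Let

$$f=\mathsf F-\omega,\qquad \tilde f=*_g\mathsf F-*_{g_*}\omega.$$

In the magnetic theory both forms are exactly closed. In eleven dimensions $\tilde f$ is closed, and $f$ becomes closed when we add $a\wedge F_*+\frac12a\wedge\mathrm da$. The first addition affects only $f_4$. The second is an error, as are its first $T$- and $x$-derivatives. For $j\le3$ we may therefore take the zero modes $f_j$ and $\tilde f_j$ to be exactly closed.

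At linear order, $\tilde f_{4-j}$ is $\pm e^{(2\mu-2j\sigma)T}$ times the dual of $f_j$ in the metric $\hat g_0+\gamma$. There are two modifications: $f_1$ is replaced by $f_1-\mathcal A^m\wedge\iota_m\omega$, and $\tilde f_4$ has a term linear in $h$. The nonlinear corrections to the frame components of $\tau f$ and $\tau\tilde f$ are errors, together with their first $T$- and $x$-derivatives. It thus suffices to estimate the components of $f$ and $\tilde f$ with at most two four-dimensional legs.

*No legs.* These components are constant and square-integrable on $H^3$, so they vanish.

*One leg.* By the facts quoted above, a closed $L^2$ one-form on $H^3$ is the gradient of a unique $L^2$ function, and it bounds that function. So $f_1$ and $\tilde f_1$ each have the form $\mathrm d\theta$.

Let $j'$ be the number of internal legs and put $c=j's$, so that $0\le c\le p<2\mu$. Closure of the dual three-form says that $\operatorname{div}_{2\mu-2c}\mathrm d\theta$ vanishes at linear order. In the case of $f_1$ we have $c=\sigma$, and the contribution of $\mathcal A$ drops out by (3.5). The normalized field $X=e^{-cT}\theta$ then obeys (4.7) with

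$$\mathsf L=\Delta_x+c(2\mu-c)\ge\kappa/2.$$

*Two legs.* Write $\epsilon^2f_2=\mathrm dT\wedge\mathbf E+\mathbf B$. Up to errors,

$$\mathbf B'+2\sigma\mathbf B=\mathrm d_x\mathbf E,\qquad \mathbf E'+(p+2s)\mathbf E=-\mathrm d_x^*\mathbf B.$$

The right sides cancel in the derivative of $\|\mathbf E\|^2+\|\mathbf B\|^2$. The decay exponent is at least $\min(2\sigma,\,p+2s)\ge1$.

*Graviphotons.* On forms we have the identity

$$-(\operatorname{div}_\chi\mathrm d+\mathrm d\operatorname{div}_\chi)=\partial_T^2+\chi\partial_T+\Delta_x. \tag{4.10}$$

By (4.8), $\mathcal A$ has squared mass $\frac qd|\omega|^2=2(p+2s)$. In the gauge (3.5), $X=\epsilon\mathcal A$ therefore obeys (4.7) with

$$\mathsf L=\Delta_x+\sigma(2\mu-\sigma)+2(p+2s)\ge2p\ge\kappa/2.$$

There is an additional source linear in $\epsilon f_1$, which has already been estimated.

*Potentials.* Finally we recover $a_\circ$ from its field strength. Its component with no legs is one of the scalars $\theta$ above. For the component $a_j$ with $j\ge1$ legs, the condition $\Pi\Phi=0$ says that $\mathrm d\operatorname{div}_0a_j$ vanishes at linear order. By (4.10),

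$$a_j''+\Delta_xa_j=-\operatorname{div}_0\mathrm da_j.$$

The Maxwell equation expresses the right side through $\mathrm da_j$, $h_\circ$ and the first derivatives of $h_\circ$. All of these have been estimated. The linearized Chern–Simons term is absent here, because $\Pi\,\mathrm d_Ya=0$.

Solutions of the homogeneous equation grow at most linearly in $T$, since $\Delta_x\ge0$. The frame components are $e^{-cT}a_j$ with $c=j+(\ell-1-j)s\ge1$, and in this normalization the nonlinear terms are errors. This sector therefore admits every exponent below one.

We can now sum up. The couplings between the sectors are triangular, and each sector admits every exponent below $r_*$. Duhamel's formula gives, for any $0<r_1<r_*$,

$$\mathcal U_k(T)\le C_0\left[e^{-r_1(T-T_0)}\mathcal U_{k+2}(T_0)+\mathfrak e(T)+\int_{T_0}^Te^{-r_1(T-S)}\mathfrak e(S)\,\mathrm dS\right]. \tag{4.11}$$

The constant $C_0\ge1$ does not depend on $K$ or $T_0$.

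## 5. Overview: the approach to higher dimensions

We first complete the proof of the theorem. By Cauchy stability on a finite time interval, we may start at a time $T_0$ as late as we wish. The size $\delta=\mathcal U_K(T_0)$ can then be made as small as we wish by reducing $\delta_0$.

Choose $r_1\in(r,r_*)$ and put $\nu=\min(s,\ r-\sigma)>0$. Take $K$ even and so large that $\zeta=2/(K-k)$ satisfies $\zeta(\lambda_0+r)\le\nu$. This is possible because $\lambda_0$ is independent of $K$.

Write $t=T-T_0$, and suppose that on some interval

$$\mathcal U_k\le4C_0\delta e^{-rt}. \tag{5.1}$$

Then $\varrho\le\varrho_0e^{-\nu t}$, where

$$\varrho_0=e^{-sT_0}+4C_0\delta e^{\sigma T_0}.$$

This is arbitrarily small if we first take $T_0$ large and then take $\delta$ small. In particular, (3.10) and (4.11) apply. Interpolation gives

$$\mathcal U_{k+2}\le\mathcal U_k^{1-\zeta}\,\mathcal U_K^{\zeta}\le4C_0\delta e^{(\nu-r)t},\qquad\text{so}\qquad \mathfrak e\le4C_0\varrho_0\,\delta e^{-rt}.$$

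Substituting in (4.11),

$$\mathcal U_k\le C_0\delta e^{-rt}\left[1+4C_0\varrho_0\left(1+\frac1{r_1-r}\right)\right]\le2C_0\delta e^{-rt}$$

for small $\varrho_0$. This improves (5.1). Together with (3.10), it shows that the solution exists for all $T\ge T_0$ and obeys (2.6).

The metric is uniformly close to $\bar g$. The slices are therefore Cauchy surfaces, and $\tau\to\infty$ along every future-inextendible causal geodesic. Let $\dot\tau$ be the derivative of $\tau$ with respect to an affine parameter. The Hessian of $\tau$ in $\bar g$ is negative semidefinite, and $\Gamma-\bar\Gamma=O(\varrho/\tau)$. Hence

$$\frac{\mathrm d\log\dot\tau}{\mathrm dT}\le C\varrho.$$

Since $\varrho$ is integrable, $\dot\tau$ is bounded and the geodesic is complete. This proves the theorem.

There are many data to which it applies. Replace the pullback of $\mathsf F$ by $\omega+\mathrm db$, for any small smooth compactly supported $b(x,y)$, and keep the normal part of $\mathsf F$ zero. Rescale the spatial metric by $e^{2\psi}$ and the traceless extrinsic curvature $\mathsf k$ by $e^{-(d+1)\psi}$, holding the mean curvature fixed. The Gauss and momentum constraints still hold. The linearization of the Hamiltonian constraint in $\psi$ is the operator

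$$2(d+2)\nabla^*\nabla-2R_\Sigma+2(d+3)|\mathsf k|^2+q|\mathsf F|^2.$$

It is invertible because the spatial scalar curvature $R_\Sigma$ is a negative constant. The implicit function theorem then supplies $\psi$.

The exponent $r_*$ cannot be raised in the linearized theory. Transverse traceless gravitons on $H^3$ are gauge invariant and satisfy (4.9) with zero right side. On them, the spectrum of $\Delta_x+2\kappa$ begins exactly at $\kappa/2$ [17]. For eleven-dimensional supergravity, $r_*=(21-3\sqrt7)/14\approx0.933$, against the threshold $\sigma=6/7\approx0.857$ that the argument requires. For three-form flux on a Calabi–Yau threefold, $r_*=2-2/\sqrt3\approx0.845$, against $2/3$.

The resulting picture is that the extra dimensions grow as $\tau^{1/q}$ at every point, while their shape relaxes to $\gamma$. The Kaluza–Klein modes become light, but they dilute faster than the flux, and their amplitude is $O(\tau^{-r-\sigma})$.

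The theorem concerns the runaway region, in which only the flux term of the potential is kept. It does not describe the barrier, the bubble wall or collisions between bubbles. Nor does it cover localized branes or fluxes that are not parallel, for which (2.3) is in general not an exact solution. Square integrability on the open slices is essential to the method, since it provides the spectral gap.

## Appendix A. Phase plane analysis of the open solutions

Here we derive (2.4). In this appendix $\mathsf a$ is the Einstein-frame scale factor, $\phi=\sqrt{d(d+2)}\log R$, and a prime denotes $\mathrm d/\mathrm d\log\mathsf a$. The potential is $V\propto e^{-\alpha\phi}$, with $\alpha=(d+2q)/\sqrt{d(d+2)}>1$. The variables of [2,3] are

$$x=\frac{\mathsf a\dot\phi}{2\sqrt3\,\dot{\mathsf a}},\qquad y=\frac{\mathsf a\sqrt V}{\sqrt6\,\dot{\mathsf a}},\qquad z=\frac1{\dot{\mathsf a}}.$$

They satisfy $x^2+y^2+z^2=1$, with $y,z>0$. Setting $x_b=1/(\sqrt3\alpha)$, the equations of motion are

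$$x'=-2x(1-x^2)+y^2\left(\frac1{x_b}-x\right),\qquad \frac{y'}y=1-\frac x{x_b}+2x^2-y^2,\qquad \frac{z'}z=2x^2-y^2.$$

Convergence follows from a monotone function of a known type [18]. With $b=2/(3\alpha^2-1)\in(0,1)$, direct substitution gives

$$\left(\log\frac{y^bz^{1-b}}{1-x_bx}\right)'=\frac{(2+b)(x-x_b)^2}{1-x_bx}\ge0.$$

Each forward orbit therefore stays in a compact subset of $\{y,z>0\}$, and its limit set lies on $x=x_b$. Invariance of the limit set forces $y^2=2x_b^2$, which is the fixed point (2.3). The Jacobian there has trace $-2$ and determinant $4(1-\alpha^{-2})=2\kappa/\mu^2$.

Near this point $T=q\log R$ is increasing, with $T'\to1/\mu$. In the time $T$, the characteristic equation is

$$\lambda^2+2\mu\lambda+2\kappa=0.$$

Both roots have real part below $-1$, since $\mu>1$ and $1-2\mu+2\kappa>0$.

Finally, $\tau^{-2}ds_4^2$ is proportional to $V$ times the Einstein-frame metric. Its squared lapse and squared scale factor are thus fixed multiples of $y^2/x^2$ and $y^2/z^2$. They approach their fixed-point values as $O(e^{-T})$, and the equations of motion give the same bound for their derivatives. This is (2.4).
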